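# Revealing quantum chaos with logarithmically many measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks can tell regular from chaotic billiard eigenstates when they are shown an image of the probability density. We prove that no image is needed. An explicit classifier, which requires no training, makes the decision for the $n$th eigenstate from $O(\ln n)$ single-shot position measurements in an interior window. Its error tends to zero for every separable state and for almost all eigenstates of every ergodic billiard, including the Sinai billiard and the Bunimovich stadium. The proof does not assume the random wave conjecture. For rectangles of unknown orientation we find a sharp threshold at $3\ln n/[4(1-\ln 2)]\approx 2.44\ln n$ measurements. Above it, classification is asymptotically perfect. Below it, no method distinguishes a rectangle state from Berry's random wave better than a coin toss.

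## I. Introduction

Machine learning is widely used to recognize phases and dynamical regimes of quantum systems [1,2]. Kharkov et al. [3] applied it to quantum chaos. They trained a convolutional network on $36\times36$ images of $|\psi_n|^2$ cut from the interior of a billiard, with $n\approx500$, and reported accuracies of up to 99%. Later networks reached 97% for triangular billiards [4] and 99% for two trapped atoms of unequal mass [5]. Older criteria use the amplitude distribution, the autocorrelation or the nodal domains of the wave function [6–8].

These methods need a resolved pattern, which for the $n$th state takes of order $n$ pixels [4], and the quoted accuracies are empirical. A projective measurement, however, returns a single point. Measurement costs have been estimated for a many-body probe based on Hamiltonian learning [9]. For billiards we know of no classifier with a proven error, and of no bound on the number of measurements required.

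In this paper we supply both. We show that a regular state betrays itself through interference fringes, which can be searched for with logarithmically many points. We then show that almost all states of an ergodic billiard have none of these fringes. Finally, we determine the minimal number of points for rectangles, including the leading constant.

Several ideas are borrowed. Finding an unknown fringe frequency by an exhaustive scan of logarithmically many samples goes back at least to Ettinger and Høyer [10]. Sharp thresholds are known for the underlying hidden subgroup problem [11] and for periodic signals in Gaussian noise [12]. Toth and Zelditch [13,14] proved that matrix elements of a fixed Fourier integral operator, almost nowhere invariant under the flow, vanish along almost all eigenstates. Our Lemma 1 is a relative of that result which controls all the scanned fringes simultaneously. The lower bound uses the truncated second moment method [15].

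Section II defines the task and gives the universal classifier. Section III explains the absence of fringes in chaotic states and the role of scars. Section IV gives the sharp threshold, and Section V concludes. All proofs are in the Appendixes.

## II. Quantum billiards

Let $\psi$ be a real solution of $(\Delta+k^2)\psi=0$ in a billiard $\Omega$. The detector covers a closed disc $W$ in the interior of $\Omega$. As in Ref. [3], the boundary is not seen. We choose coordinates in which $W$ is the unit disc, write $du=dx/\pi$, and normalize $\int_W\psi^2du=1$.

The data are $m$ independent points $x_1,\dots,x_m\in W$ with law $\psi^2du$. They are the position measurements, on separately prepared copies of the state, that land in the window. The classifier is given these points and a number $K$ with $K/2\le k\le K$. For the $n$th eigenstate, Weyl's law gives $\ln n=2\ln K+O(1)$.

We call $\psi$ *regular* if it has one of two forms:

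- **(S)** It is a product of functions of one variable in Cartesian, polar, parabolic or elliptic coordinates, with arbitrary origin, orientation and focal distance.
- **(T)** It is a sum of at most 12 plane waves, with amplitudes of equal modulus and wave vectors at least $k^{2/3}$ apart.

Type (S) contains the separated eigenbases of rectangles, discs, sectors, annuli and ellipses. Type (T) contains almost all of the standard eigenfunctions of the three integrable triangles. Their wave vectors are dihedral orbits of lattice points [16], and the spacing condition fails only within an angle $O(k^{-1/3})$ of a mirror line. For degenerate levels we always take these standard bases.

For the chaotic class, let $h=1/k$ and let $U$ be a neighborhood of $W$. A sequence of states with $k\to\infty$, bounded in $L^2(U,du)$, has *semiclassical measure* $\mu$ if

$$\langle \mathrm{Op}_h(b)\psi,\psi\rangle\to\int b\,d\mu\qquad\text{for all } b\in C_c^\infty(U\times\mathbb R^2).$$

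Here $\mathrm{Op}_h$ is semiclassical quantization, and $\mu$ is supported on $|\xi|=1$ [17]. The sequence is *quantum ergodic* if $\mu$ is uniform in position and direction, $d\mu=du\,d\vartheta/2\pi$.

We use one fact about chaotic dynamics. If $\Omega$ has a piecewise smooth Lipschitz boundary and an ergodic billiard flow, then every orthonormal Dirichlet eigenbasis has a quantum ergodic subsequence of density one [18,19]. This applies to the Sinai billiard and to the stadium for every chaoticity parameter $\lambda>0$ [20,21], where $\lambda$ is the relative size of the obstacle or of the straight segment.

The classifier uses three fixed bump functions $\chi_j$ in $W$, each of integral $a$. To each bump belongs a list $\mathcal N_j$ of $O(K^6)$ phase functions, constructed in Appendix A. The classifier computes

$$X_j=\frac1m\sum_{i=1}^m\chi_j(x_i)-a,\qquad Y_{j,\Phi}=\frac1m\sum_{i=1}^m\chi_j(x_i)e^{iK\Phi(x_i)},\quad \Phi\in\mathcal N_j. \tag{1}$$

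It answers "regular" if some $|X_j|>a/4$ or some $|Y_{j,\Phi}|>a/24$, and "chaotic" otherwise. This is a network with one layer of fixed features, average pooling and a threshold. It does not depend on the billiard.

**Theorem 1.** *There are absolute constants $C$ and $K_0$ such that the following holds for $m\ge C\ln K$.*

*(i) If $K\ge K_0$, every regular state is labeled regular with probability at least $1-1/K$.*

*(ii) In every quantum ergodic sequence, all but finitely many states are labeled chaotic with probability at least $1-1/K$.*

In particular, draw an eigenstate uniformly from the band $K/2\le k\le K$ of a Sinai or Bunimovich billiard. The probability of the answer "chaotic" tends to 0 for $\lambda=0$ and to 1 for every fixed $\lambda>0$. Reference [3] found an uncertain region $0<\lambda<0.2$ for these two families at $n\approx500$. The output of the classifier (1) converges at high energy to a step at $\lambda=0$.

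## III. Fringes and anomaly detection in quantum billiards

Quantum ergodicity describes the density on large scales, whereas the fringes in Eq. (1) have the scale of a wavelength. The following estimate connects the two.

**Lemma 1.** *Let a sequence of states have semiclassical measure $\mu$, and let $\chi\in C_c^\infty(U)$ be real. Suppose that real phases $\Phi_k$ converge to $\Phi$ in $C^\infty$ near $\operatorname{supp}\chi$, that $\nu_k\to\infty$, and that $\nu_k/k\to\kappa<\infty$. Then*

$$\limsup\left|\int\chi e^{i\nu_k\Phi_k}\psi^2du\right|\le B\left(\int_\Gamma\chi^2d\mu\right)^{1/2}, \tag{2}$$

*where $B=\sup\|\psi\|_{L^2(U)}$ and*

$$\Gamma=\{(x,\xi):|\xi|=1,\ 2\xi\cdot\nabla\Phi(x)+\kappa|\nabla\Phi(x)|^2=0\}.$$

The set $\Gamma$ expresses the Bragg condition. Where $\nabla\Phi\ne0$, it contains at most two directions above each point. It therefore has uniform measure zero, and the right side of Eq. (2) vanishes for quantum ergodic states. Since the phase may change from state to state, the lemma controls the largest fringe in the whole list.

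Equation (2) also constrains anomalous states. The limiting response of a fringe feature is at most $B$ times the square root of the mass of the singular part of $\mu$ over the window. Thus fringes can persist in a chaotic billiard only for states that retain finite weight on a set of measure zero, such as a periodic orbit or a bouncing-ball family. This is consistent with the overlap of scarred and regular states in the autoencoder of Ref. [3].

## IV. Detection of quantum chaos with the fewest measurements

Fix a rectangle with sides $L_1,L_2$ that contains $W$, and rotate it about the center of $W$ by a uniformly random angle. Choose one of its product eigenstates uniformly from the band $K/2\le k\le K$. We call the result a *random rectangle state*. Its density is proportional to

$$G_\theta(x)=g(q_1\cdot x+\varphi_1,\ q_2\cdot x+\varphi_2),\qquad g(A_1,A_2)=(1-\cos A_1)(1-\cos A_2). \tag{3}$$

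Here $\theta=(q_1,q_2,\varphi_1,\varphi_2)$, $q_1\perp q_2$, and $|q_i|=2\pi n_i/L_i$ with positive integers $n_i$.

Let $\langle\cdot\rangle$ denote the average over both angles. The expansion $\ln(1-\cos A)=-\ln2-2\sum_{l\ge1}\cos(lA)/l$ gives the Kullback–Leibler divergence

$$D=\langle g\ln g\rangle=2(1-\ln2).$$

We set

$$m_*=\frac{3\ln K}{D}=\frac{3\ln n}{4(1-\ln2)}+O(1). \tag{4}$$

The factor 3 counts the unknown wavenumbers $|q_1|,|q_2|$ and the orientation.

*Berry's random wave* [6] is the centered real Gaussian field with covariance $J_0(k|x-y|)$, which we normalize on $W$ as above. It solves the Helmholtz equation and is the standard model of a chaotic eigenstate.

**Theorem 2.** *Fix $0<\varepsilon<1$ and let $K\to\infty$.*

*(a) If $m\ge(1+\varepsilon)m_*$, there is an explicit classifier, independent of the billiard, whose error tends to zero on the random rectangle state, along every quantum ergodic sequence, and on Berry's random wave.*

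*(b) If $m\le(1-\varepsilon)m_*$, the total variation distance between the data from the random rectangle state and from Berry's random wave tends to zero. Hence the two error probabilities of any classifier sum to $1-o(1)$.*

Random waves are quantum ergodic in probability (Appendix E). So $m_*$ is the exact threshold for classifiers that must recognize all quantum ergodic waves, and the order $\ln K$ in Theorem 1 is optimal for that class. Knowing that the chaotic state is Gaussian does not lower the threshold.

The proof also shows what is being detected. Samples of a random wave are indistinguishable from uniform points as long as $m\ll K^{1/4}$. With logarithmically many points, all the evidence comes from the fringes of the regular state.

## V. Conclusions

We have replaced the image-based classification of billiard eigenstates by one that has a proven vanishing error and needs $O(\ln n)$ detected particles. We have also found the exact leading number of particles for rectangles.

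The results have limits. They assume exact positions and count only particles that reach the window. On the chaotic side they are asymptotic without a rate, so we claim no numerical accuracy at $n\approx500$. The upper bounds hold for true eigenstates of ergodic billiards. The lower bound is proved against random waves, and extending it to the eigenstates of one given chaotic billiard remains open. We have not treated mixed phase spaces, such as that of the limaçon at intermediate $\lambda$, or the spin chains of Ref. [3].

## Appendix A: Separable coordinates and the list of phases

Identify the plane with $\mathbb C$. Let $\mathcal R$ be the compact four-dimensional family of polynomials

$$R(z)=r_2z^2+r_1z+r_0,\qquad r_2\in\mathbb R,\quad r_0,r_1\in\mathbb C,\quad \textstyle\sum_l|r_l|^2=1.$$

Away from the zeros of $R$, define $w=s+it=\int dz/\sqrt{R(z)}$. These coordinates are Cartesian if $R$ is constant, parabolic if it is linear, polar if it has a double root, and elliptic otherwise. All four systems arise in this way, in every position. Replacing $R$ by $-R$ exchanges $s$ and $t$, up to sign.

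The inverse map satisfies $z'^2=R(z)$, and hence $z'''=r_2z'$. Since $r_2$ is real,

$$\partial_s\partial_t|z'|^2=i\left(z'''\overline{z'}-z'\overline{z'''}\right)=0.$$

Thus the conformal factor $|z'|^2=|R|$ is a function of $s$ plus a function of $t$.

Take $z_1,z_2,z_3=-\frac12,0,\frac12$. No $R\in\mathcal R$ vanishes at all three points, so

$$c_0=\min_{R\in\mathcal R}\max_j|R(z_j)|\in(0,1].$$

Also $|R(z_j)|<2$. Call $(j,R)$ *admissible* if $|R(z_j)|\ge c_0$. For such a pair, put $w(z_j)=0$ and write

$$|R|=|R(z_j)|+\alpha_1(s)+\alpha_2(t),\qquad \alpha_1(0)=\alpha_2(0)=0.$$

By compactness there are absolute constants $\rho,r>0$ with the following properties for all admissible pairs:

- The map $z(w)$ embeds the square $\Sigma=\{|s|,|t|\le\rho\}$ in the interior of $W$.
- On $\Sigma$ we have $|\alpha_1|,|\alpha_2|\le c_0/4$.
- The image of $\frac12\Sigma$ contains the closed disc of radius $r$ about $z_j$.

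Fix a nonzero smooth function $0\le\chi\le1$ supported in $|z|<r$. Put $\chi_j(z)=\chi(z-z_j)$ and $a=\int\chi_j\,du$.

Let $\mathcal P_j$ consist of the phases

$$\Phi(z)=2\tau\int_0^{s(z)}\sqrt{\gamma+\alpha_1(s')}\,ds',\qquad \tfrac12\le\tau\le1,\quad \tfrac{c_0}2\le\gamma\le3, \tag{A1}$$

for all admissible $(j,R)$ and both branches of $\sqrt R$. Their gradients do not vanish, because $\gamma+\alpha_1\ge c_0/4$.

These phases depend smoothly on six parameters in a compact set. Hence $\mathcal P_j$ is compact in $C^\infty$ near $\operatorname{supp}\chi_j$. It also has a subset $\mathcal N_j$ of size $O(K^6)$ that approximates every member within $a/(100K)$ on $\operatorname{supp}\chi_j$. This is the list used in Eq. (1).

## Appendix B: Absence of fringes in chaotic states

*Proof of Lemma 1.* Put $P=-h^2\Delta-1$ and $\nu=\nu_k$, and define

$$\ell(x,\xi)=2\xi\cdot\nabla\Phi+\kappa|\nabla\Phi|^2.$$

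Let $b$ be a smooth compactly supported symbol with $x$-support in $\operatorname{supp}\chi$. Quantize it with a kernel supported near that set, and put $v=\mathrm{Op}_h(b)\psi$. The semiclassical calculus [17] gives

$$\|v\|+\|h\nabla v\|=O(1),\qquad \|Pv\|=\|[P,\mathrm{Op}_h(b)]\psi\|=O(h).$$

Direct differentiation gives

$$P(e^{i\nu\Phi_k}v)=e^{i\nu\Phi_k}\Big[Pv+h\nu\big(-2ih\nabla\Phi_k\cdot\nabla+h\nu|\nabla\Phi_k|^2-ih\Delta\Phi_k\big)v\Big].$$

The left side is orthogonal to $\psi$, because $v$ has compact support and $P\psi=0$. Take the inner product with $\psi$ and divide by $h\nu$. The term $Pv$ contributes $O(1/\nu)$, and the term with $\Delta\Phi_k$ contributes $O(h)$. Since $\nabla\Phi_k\to\nabla\Phi$ and $h\nu\to\kappa$, we obtain

$$\langle e^{i\nu\Phi_k}\mathrm{Op}_h(\ell b)\psi,\psi\rangle\to0. \tag{B1}$$

Choose $\beta\in C_c^\infty(\mathbb R^2)$ equal to 1 near $|\xi|=1$. Ellipticity of $P$ away from this circle gives $\|\chi\psi-\mathrm{Op}_h(\chi\beta)\psi\|\to0$. For $\delta>0$ write

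$$\chi\beta=\ell b+b_\delta,\qquad b=\frac{\chi\beta\,\ell}{\ell^2+\delta^2},\qquad b_\delta=\frac{\chi\beta\,\delta^2}{\ell^2+\delta^2}.$$

By Eq. (B1) and the Cauchy–Schwarz inequality, the left side of Eq. (2) is at most

$$B\lim\|\mathrm{Op}_h(b_\delta)\psi\|=B\left(\int b_\delta^2\,d\mu\right)^{1/2}.$$

As $\delta\to0$, dominated convergence turns the integral into $\int_\Gamma\chi^2d\mu$. ∎

For a quantum ergodic sequence we obtain two uniform statements:

$$\sup_{\Phi\in\mathcal P_j}\left|\int\chi_je^{iK\Phi}\psi^2du\right|\to0, \tag{B2}$$

$$\sup_{\sqrt K\le|q|\le4K}\left|\int_We^{iq\cdot x}\psi^2du\right|\to0. \tag{B3}$$

If Eq. (B2) failed, we could choose offending phases and pass to a subsequence along which they and $K/k$ converge. This contradicts Lemma 1, since $\mu(\Gamma)=0$.

For Eq. (B3), the same argument with $\nu=|q|$ and $\Phi=q\cdot x/|q|$ applies after inserting any smooth cutoff $0\le\tilde\chi\le1$ supported inside $W$. Removing the cutoff costs at most $\int_W(1-\tilde\chi)\psi^2du$. This tends to $1-\int\tilde\chi\,du$, which can be made arbitrarily small.

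## Appendix C: Proof of Theorem 1

We first show that, for $K\ge K_0$, every regular state has a feature satisfying

$$|\mathbb EX_j|\ge a/2\qquad\text{or}\qquad|\mathbb EY_{j,\Phi}|\ge a/15. \tag{C1}$$

All implied constants in this appendix are absolute.

**Type (S).** Choose $j$ so that $(j,R)$ is admissible. On $\Sigma$ we have $\psi=f_1(s)f_2(t)$, and separation of variables gives

$$f_i''+k^2(\gamma_i+\alpha_i)f_i=0,\qquad \gamma_1+\gamma_2=|R(z_j)|.$$

Replacing $R$ by $-R$ if necessary, assume $\gamma_1\ge\gamma_2$. Then $\gamma_1\ge c_0/2$. The area element is $du=|R|\,ds\,dt/\pi$, and $|R|$ is bounded above and below on $\Sigma$.

Suppose first that $\gamma_2\le-1$. Then

$$\partial_t^2(\psi^2)=2(\partial_t\psi)^2-2k^2(\gamma_2+\alpha_2)\psi^2\ge\tfrac32k^2\psi^2.$$

Multiply by a fixed nonnegative cutoff supported in $\Sigma$ and equal to 1 on $\frac12\Sigma$, and integrate by parts twice. This gives $\int\chi_j\psi^2du=O(k^{-2})$, so the first alternative in Eq. (C1) holds.

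Suppose now that $\gamma_2>-1$. Then $\gamma_1<3$, and $Q=\gamma_1+\alpha_1$ lies in $[c_0/4,4]$ with uniformly bounded derivatives. The Liouville–Green approximation [22, Ch. 6] gives constants $A$ and $\varphi$ such that, uniformly on $|s|\le\rho$,

$$f_1^2=A^2\left[\frac{1+\cos(2k\sigma+2\varphi)}{2\sqrt Q}+O(k^{-1})\right],\qquad \sigma(s)=\int_0^s\sqrt Q.$$

Integrating over $\Sigma$ and using the normalization of $\psi$ shows that $A^2\int_{-\rho}^\rho f_2^2\,dt=O(1)$ for large $k$.

Insert this form of $f_1^2$ into both integrals below, and integrate the oscillating terms by parts once in $s$. The result is

$$\int\chi_je^{2ik\sigma}\psi^2du=\tfrac12e^{-2i\varphi}\int\chi_j\psi^2du+O(k^{-1}). \tag{C2}$$

If the first alternative in Eq. (C1) fails, then $\int\chi_j\psi^2du>a/2$. The modulus of Eq. (C2) is then at least $a/4-O(k^{-1})$.

Moreover, $2k\sigma=K\Phi$ for the phase (A1) with $\gamma=\gamma_1$ and $\tau=k/K$. Replacing $\Phi$ by its approximation in $\mathcal N_j$ changes the integral by at most $a/100$. This proves Eq. (C1).

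**Type (T).** Write $\psi=\sum_{l=1}^Jc_le^{ip_l\cdot x}$ with $J\le12$ and $|p_l|=k$. The spacing of the wave vectors and the normalization give $|c_l|^2=1/J+o(1)$. Projecting on the direction of $p_1$ gives

$$|p_l+p_{l'}-2p_1|\ge\frac{|p_l-p_1|^2+|p_{l'}-p_1|^2}{2k}\ge\frac{k^{1/3}}2$$

unless $l=l'=1$. Therefore $\int\chi_je^{-2ip_1\cdot x}\psi^2du=ac_1^2+o(1)$, which has modulus at least $a/12-o(1)$.

Up to an additive constant, $-2p_1\cdot x/K$ is a phase (A1) with constant $R$ and $\gamma=1$. Since $1/12-1/100>1/15$, Eq. (C1) follows.

**Sampling.** Along a quantum ergodic sequence, $\mathbb EX_j\to0$. Together with Eq. (B2), this shows that eventually all features have expectations of modulus at most $a/50$.

In both the regular and the chaotic case, the answer is therefore correct whenever every feature is within $a/50$ of its expectation. By Hoeffding's inequality and a union bound, this fails with probability $O(K^6)\exp(-ma^2/10^4)$. For a suitable absolute $C$ and $m\ge C\ln K$, the failure probability is at most $1/K$. ∎

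## Appendix D: Likelihood scan and proof of Theorem 2(a)

Let $\Theta$ be the set of parameters in Eq. (3) with $q_1\perp q_2$ and $\sqrt K\le|q_i|\le2K$. It contains the random rectangle state with probability $1-O(K^{-1/2})$.

The Fourier transform of the disc satisfies

$$\left|\int_We^{iq\cdot x}du\right|=O(|q|^{-3/2}). \tag{D1}$$

It follows that, for every continuous function $F$ of two angles,

$$\int_WF(q_1\cdot x+\varphi_1,q_2\cdot x+\varphi_2)\,du\to\langle F\rangle \tag{D2}$$

uniformly on $\Theta$. Indeed, Eq. (D1) proves this for trigonometric polynomials, and these are dense.

Put $\eta=\varepsilon D/[2(1+\varepsilon)]$, and fix $\delta>0$ with $4\delta-\ln(1-\delta)<\eta/2$. Define $g_\delta=(1-\delta)g+\delta$ and $G_{\theta,\delta}=(1-\delta)G_\theta+\delta$.

Choose a finite set $\mathcal N\subset\Theta$ that approximates the two phases of every $\theta\in\Theta$ within $\delta^2$ on $W$, modulo $2\pi$. The two lengths and the orientation each need $O_\delta(K)$ values, and the offsets need $O_\delta(1)$ values. Thus $|\mathcal N|=O_\delta(K^3)$. The classifier answers "regular" if

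$$\max_{\theta\in\mathcal N}\ \sum_{i=1}^m\ln G_{\theta,\delta}(x_i)\ge m(D-\eta). \tag{D3}$$

**Rectangle states.** By Eq. (D2), the expected value of $\ln G_{\theta,\delta}(x_i)$ at the true parameter tends to

$$\langle g\ln g_\delta\rangle\ge D+\ln(1-\delta).$$

Each partial derivative of $\ln g_\delta$ is bounded by $2/\delta$, so passing to $\mathcal N$ costs at most $4\delta$. The resulting mean exceeds $D-\eta/2$ for large $K$. The summands are bounded and independent, so Eq. (D3) holds with probability tending to one.

**Quantum ergodic states.** The function $G_{\theta,\delta}-1$ is a sum of eight plane waves with bounded coefficients and wavenumbers in $[\sqrt K,4K]$. By Eq. (B3), $\int_WG_{\theta,\delta}\psi^2du=1+o(1)$ uniformly in $\theta$.

Apply Markov's inequality to $\prod_iG_{\theta,\delta}(x_i)$ and sum over $\mathcal N$. Since $(1+\varepsilon)(D-\eta)=(1+\varepsilon/2)D$, the probability of Eq. (D3) is at most

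$$O_\delta(K^3)\,e^{-m(D-\eta-o(1))}\le K^{-3\varepsilon/2+o(1)}\to0.$$

The claim for Berry's random wave follows from the last paragraph of Appendix E. ∎

## Appendix E: Samples of a random wave

**Lemma 2.** *The law of $m$ points drawn from one realization of Berry's random wave is within $O(m^2k^{-1/2})$ of $u^{\otimes m}$ in total variation.*

*Proof.* Write the unnormalized field as $\psi(x)=\zeta\cdot e_x$. Here $\zeta$ is a sequence of independent standard normal variables, and the $e_x\in\ell^2$ are unit vectors with $e_x\cdot e_y=J_0(k|x-y|)$. Put

$$M=\int_We_x\otimes e_x\,du,\qquad Z=\int_W\psi^2du=\zeta\cdot M\zeta.$$

Then $\operatorname{tr}M=1$. Since $J_0(r)^2=O(1/r)$,

$$\|M\|^2\le\|M\|_{\rm HS}^2=\iint J_0(k|x-y|)^2\,du(x)\,du(y)=O(k^{-1}). \tag{E1}$$

The density of the data with respect to $u^{\otimes m}$ is $\mathbb E[HZ^{-m}]$, where $H=\prod_i\psi(x_i)^2$.

Frenkel's inequality [23] states that centered jointly Gaussian real variables satisfy $\mathbb E\prod_i\xi_i^2\ge\prod_i\mathbb E\xi_i^2$. It gives $\mathbb EH\ge1$. Let $\mathbb E_H$ denote expectation with the weight $H/\mathbb EH$. Jensen's inequality then yields

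$$\mathbb E[HZ^{-m}]\ge(\mathbb E_HZ)^{-m}.$$

Let $V$ be the span of $e_{x_1},\dots,e_{x_m}$. The weight $H$ depends only on the component $\zeta_V$ and is homogeneous of degree $2m$. Integration in polar coordinates gives

$$\mathbb E_H|\zeta_V|^2=\dim V+2m\le3m.$$

Under this weight, the component of $\zeta$ orthogonal to $V$ is still standard Gaussian and independent of $\zeta_V$. Hence $\mathbb E_HZ\le1+3m\|M\|$.

The density is therefore everywhere at least $(1+3m\|M\|)^{-m}\ge1-3m^2\|M\|$. Equation (E1) completes the proof. ∎

Finally, $J_0$ is the average of plane waves over directions. The mean of $\langle\mathrm{Op}_h(b)\psi,\psi\rangle$ therefore tends to $\int b\,du\,d\vartheta/2\pi$. Its variance is $O(k^{-1})$, by the Gaussian formula for quadratic forms and the bound (E1) on a bounded neighborhood $U$. The same argument applies to $Z$ and to $\|\psi\|_{L^2(U)}^2$.

Using a countable dense set of symbols, we see that every sequence of random waves with $k\to\infty$ has a subsequence that is almost surely quantum ergodic. By bounded convergence, a classifier whose error vanishes along every quantum ergodic sequence also has vanishing error on the random wave.

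## Appendix F: Samples of a rectangle state and proof of Theorem 2(b)

By Lemma 2, it suffices to show that the data from the random rectangle state also approach $u^{\otimes m}$. Total variation is nondecreasing in $m$, so we take $m=\lfloor(1-\varepsilon)m_*\rfloor$.

Fix $0<\eta<1/300$ so small that

$$4\eta+3(1-\varepsilon)(1+\eta/D)<3, \tag{F1}$$

and put $\Lambda=K^\eta$. Condition on $|q_1|,|q_2|\ge K^{1-\eta}$, which discards probability $O(K^{-\eta})$. By Eq. (D1), the normalized density is $p_\theta=(1+O(K^{-1}))G_\theta$.

**Overlaps.** We have

$$g=1-\cos A_1-\cos A_2+\tfrac12\cos(A_1+A_2)+\tfrac12\cos(A_1-A_2).$$

The corresponding wave vectors form the set $V_\theta=\{q_1,q_2,q_1+q_2,q_1-q_2\}$. The eight vectors of $\pm V_\theta$ are at distance at least $K^{1-\eta}$ from each other and from zero.

For an independent copy $\theta'$, let $N$ be the number of vectors of $V_{\theta'}$ lying within $\Lambda$ of $\pm V_\theta$. For large $K$, each such vector has exactly one partner, and the pair contributes at most $\frac12+O(K^{-1})$ to the overlap. All other nonconstant terms are controlled by Eq. (D1). Hence

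$$\int_Wp_\theta p_{\theta'}\,du\le1+\frac N2+O(\Lambda^{-3/2}). \tag{F2}$$

**Probability of coincidences.** Fix $\theta$. The pair $(n_1',n_2')$ is uniform on a set of order $K^2$ lattice points, and the orientation is uniform and independent of it.

For $v'\in V_{\theta'}$, confining $|v'|$ to an interval of length $2\Lambda$ leaves $O(K\Lambda)$ lattice points, in a strip or an elliptic annulus. Given these integers, placing $v'$ in a prescribed disc of radius $\Lambda$ restricts the orientation to an angle $O(\Lambda/K^{1-\eta})$. Thus

$$\mathbb P(N\ge1)=O(K^{-2+3\eta}). \tag{F3}$$

Any two members of $V_{\theta'}$ determine $q_1'$ and $q_2'$ by fixed linear formulas. If $N\ge2$, the pair $(q_1',q_2')$ therefore lies within $O(\Lambda)$ of one of a bounded number of pairs determined by $\theta$. This leaves $O(\Lambda^2)$ lattice points and an angle $O(\Lambda/K^{1-\eta})$. Thus

$$\mathbb P(N\ge2)=O(K^{-3+4\eta}). \tag{F4}$$

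**Truncation.** Let $L_\theta=\prod_ip_\theta(x_i)$ and $T_\theta=\{L_\theta\le e^{m(D+\eta)}\}$. Choose $\delta>0$ with $\langle g\ln(g+\delta)\rangle<D+\eta/2$. We have

$$\ln p_\theta\le\ln(G_\theta+\delta)+O(K^{-1}).$$

Equation (D2) and Hoeffding's inequality show that $T_\theta$ has probability $1-o(1)$ under the state $\theta$, uniformly in $\theta$.

The density of the data is $L=\mathbb E_\theta L_\theta$. Put $\tilde L=\mathbb E_\theta[L_\theta\mathbf 1_{T_\theta}]$. Then $0\le\tilde L\le L$ and $\int\tilde L\,du^{\otimes m}\to1$.

**Second moment.** Expand $\tilde L^2$ as an average over $\theta$ and $\theta'$. For $N\le1$, drop the indicators and use Eq. (F2). For $N\ge2$, use $L_\theta\mathbf 1_{T_\theta}\le e^{m(D+\eta)}$ and $\int L_{\theta'}\,du^{\otimes m}=1$. Equations (F3) and (F4) give

$$\int\tilde L^2du^{\otimes m}\le\big(1+O(\Lambda^{-3/2})\big)^m+O(K^{-2+3\eta})\big(\tfrac32+o(1)\big)^m+O(K^{-3+4\eta})\,e^{m(D+\eta)}.$$

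The first term tends to 1, because $m=O(\ln K)$. The second tends to 0, because

$$\frac{3\ln(3/2)}{2(1-\ln2)}=1.982\ldots<2-3\eta.$$

The third tends to 0 by Eq. (F1).

Hence $\tilde L\to1$ in $L^2(u^{\otimes m})$. Since $L-\tilde L$ is nonnegative and its integral tends to zero, $L\to1$ in $L^1(u^{\otimes m})$. Together with Lemma 2, this proves Theorem 2(b). ∎
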